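\documentclass[10pt,aps,pra,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,bm,hyperref}
\begin{document}

\title{Two-Wave Synthetic Fluxes and the Full Anomalous Landau Tower\\ of the Kagome Optical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The anomalous Landau levels of the kagome flat band depend on how the flux is shared between triangles and hexagons. The existing optical-lattice proposal for controlling this sharing needs bond-resolved optical phases, and the existing formula for the levels holds only in the continuum limit, at the bottom of the tower. Here, we remove both restrictions. Two counter-propagating running waves on a tilted lattice set the two fluxes independently, with equal hopping on all bonds, and their amplitude ratio tunes the triangle flux. We then derive an exact duality that turns the anomalous levels into reciprocals of the levels of a second short-range Hamiltonian. It yields an explicit gap above the tower and the exact number of states in it, even for nonperiodic hexagon fluxes. At weak flux $\Phi$ per cell, we prove that every anomalous level follows from one eigenvalue of the triangular-lattice Hofstadter problem through an explicit cubic equation, with a relative error $\mathcal O(\Phi^2)$ uniform in the level index. The tower passes through a van Hove accumulation and then terminates. Near the supersymmetric point, its last level lies 2.4 times farther from the flat band than the continuum formula predicts.
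\end{abstract}

\maketitle

\section{Introduction}

Laser-assisted tunneling (LAT) gives neutral atoms in an optical lattice the Peierls phases of charged particles in a magnetic field~\cite{Jaksch,Kolovsky,Aidelsburger,Miyake}. On the kagome lattice~\cite{Jo}, such a field has an unusual effect. The flat band touches a quadratic band, and the field splits it into anomalous Landau levels (ALLs), $E_n\propto-1/n$, at energies where the zero-field lattice has no states~\cite{Xiao,Rhim}. Related quantization has been studied for isolated, topological, and non-Hermitian flat bands~\cite{Hwang,Liu,Hu}.

Datta and Roychowdhury~\cite{DR} showed that the ALLs respond to the distribution of flux inside the unit cell. With flux $\xi\alpha$ per triangle and $8\alpha$ per cell, the tower narrows as $\xi$ is lowered from the homogeneous value $1$, and it collapses at the supersymmetric point $\xi=0$. Datta, Saha, and Roychowdhury~\cite{DSR} then proposed to realize this pattern by LAT and to detect the tower by Bragg scattering. Their scheme requires structured light that gives different phases to bonds of the same cell, which they identify as demanding. Earlier schemes use one moving lattice, which gives a staggered kagome flux~\cite{Hui}, or site-resolved driving~\cite{Nixon}. Multibeam LAT for multisite cells was developed for the dice lattice in Ref.~\cite{Moller}.

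The theory of the tower is also incomplete. The energies used in Refs.~\cite{DR,DSR} come from a two-band continuum model, solved exactly by Long and Liu~\cite{Long}. That model describes the neighborhood of the band touching, and hence a vanishing fraction of the ALLs. On the lattice, Helffer, Kerdelhu\'e, and Royo-Letelier~\cite{Helffer} obtained a Chambers formula and related the levels of an \emph{isolated} kagome flat band to the triangular lattice. Their reduction needs a smooth Bloch vector, which the singular flat band lacks.

We address the implementation and the spectrum together. We measure fluxes as phases accumulated counterclockwise, and study
\begin{equation}\label{H}
H=t\sum_{\langle ij\rangle}\big(e^{i\phi_{ij}}|i\rangle\langle j|+{\rm h.c.}\big)+2t,\qquad t>0,
\end{equation}
with flux $\varphi$ per triangle and $\Phi-2\varphi$ per hexagon. In the notation of Ref.~\cite{DSR}, $\Phi=16\pi\alpha/\Phi_0$ and $\varphi=\xi\Phi/8$. The zero-field flat band lies at $E=0$, and $\hbar=1$.

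In Sec.~\ref{sec:waves}, we generate Eq.~\eqref{H} with two running waves and no spatial addressing. In Sec.~\ref{sec:dual}, we derive a triangle--hexagon duality, which fixes the gap above the tower and the number of ALLs. In Sec.~\ref{sec:tower}, we prove our main result, Eqs.~\eqref{cubic} and \eqref{main}, which gives all the ALL energies. Section~\ref{sec:bragg} describes the resulting tower and its Bragg lines, and Sec.~\ref{sec:concl} concludes.

\section{Inhomogeneous kagome fluxes from two running waves}\label{sec:waves}

We keep the tilt of Ref.~\cite{DSR}, normal to the $AC$ bonds, and take $x$ along these bonds. The sites form horizontal rows $n_i\in\mathbb Z$. With $a$ the bond length, the $B$ sites have integer $x/a$, and the $A$ and $C$ sites have half-integer $x/a$. Each $B$ site has two upper and two lower neighbors, displaced by $\pm a/2$ in $x$.

As in Refs.~\cite{Aidelsburger,Miyake}, we use a single-orbital description in which the Raman beams modulate the onsite energies. The bare hopping is $-J$, and the drive frequency $\omega\gg J$ equals the offset between rows. At time $\tau$, the onsite energies are $\omega n_i-\omega\,{\rm Re}[v(x_i)e^{-i\omega\tau}]$, with
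\begin{equation}\label{drive}
v(x)=v_+e^{i(\Phi/4+\pi)x/a}+v_-e^{i(\Phi/4-\pi)x/a},
\end{equation}
where $v_\pm$ are real and $|\Phi|\le\pi$. Each term is the beat of one pair of plane-wave beams. Interference of two Raman processes was used on the square lattice in Ref.~\cite{DSR}; we show that the choice \eqref{drive} makes it sufficient for the kagome lattice.

\subsection{Peierls phases}

The onsite energies are removed by the phases $\chi_i=\omega\tau n_i+{\rm Im}[v(x_i)e^{-i\omega\tau}]$, after which the hop $j\to i$ has amplitude $-Je^{i(\chi_i-\chi_j)}$. Let $v_{ij}=v(x_i)-v(x_j)$. Averaging over a period with the Jacobi--Anger expansion gives
\begin{equation}\label{hop}
H_{ij}=\begin{cases}
-J\mathcal J_1(|v_{ij}|)\,v_{ij}/|v_{ij}|,& n_i=n_j+1,\\
-J\mathcal J_0(|v_{ij}|),& n_i=n_j,
\end{cases}
\end{equation}
with Bessel functions $\mathcal J_{0,1}$. This is the leading order in $J/\omega$~\cite{Goldman}, with no expansion in the drive amplitude.

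At a $B$ site, define $\epsilon(x)=e^{i(\Phi/4+\pi)x/a}$. Then
\begin{align}
v(x+a/2)-v(x)&=\epsilon(x)D,\nonumber\\
v(x-a/2)-v(x)&=\epsilon(x)D^*,\label{diff}
\end{align}
where $D=i(v_+-v_-)e^{i\Phi/8}-(v_++v_-)$. All $AB$ and $BC$ bonds thus have the same strength. We obtain $D=ize^{i\varphi/2}$, with $z>0$, by choosing
\begin{equation}\label{amps}
v_\pm=z\,\frac{\sin(\varphi/2-\Phi/8)\pm\cos(\varphi/2)}{2\cos(\Phi/8)}.
\end{equation}

The upward hops from $B$ to its right and left neighbors carry the phase factors $\epsilon D/z$ and $\epsilon D^*/z$. The upward hops into $B$ from the right and left carry $-\epsilon D/z$ and $-\epsilon D^*/z$. For both triangles meeting at $B$, the counterclockwise product of these factors is $D^2/z^2=-e^{i\varphi}$. The minus sign cancels that of $(-J)^3$, so both triangles carry flux $\varphi$ with $t>0$, provided $\mathcal J_0>0$ in Eq.~\eqref{hop}.

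Two upward hops from a $B$ site at $x$ to one at $x\pm a$ give the factor $-\epsilon(x)\epsilon(x\pm a)$. The rhombus of four $B$ sites, which encloses one unit cell, therefore has the phase factor
\begin{equation}\label{cell}
\epsilon(x+a)^2/\epsilon(x-a)^2=e^{i\Phi}.
\end{equation}
The wave vectors set $\Phi$, and the ratio $v_+/v_-$ sets $\varphi$ without any change of beam geometry.

One wave would not suffice. A wave $e^{i\mathbf k\cdot\mathbf r}$ gives each upward hop the phase $\mathbf k\cdot\mathbf r$ at the bond center, up to a common constant and a sign depending on the bond direction. Then $\varphi\equiv k_xa/2$ modulo $\pi$ and $\Phi\equiv4k_xa$ modulo $2\pi$. Hence $\Phi\equiv8\varphi$, which is a homogeneous field.

Additional pairs of waves modulate the hexagon flux. By linearity, Eq.~\eqref{diff} can be met for any unimodular $\epsilon(x)$ that is a finite sum of nonconstant harmonics. The triangle flux stays at $\varphi$, while the cell flux follows the left side of Eq.~\eqref{cell}.

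\subsection{Effective hopping amplitude}

On every $AC$ bond, $|v_{ij}|=|D-D^*|=2z\cos(\varphi/2)$. All hoppings are therefore equal when
\begin{equation}\label{equal}
t/J=\mathcal J_1(z)=\mathcal J_0\big(2z\cos(\varphi/2)\big).
\end{equation}
For $|\varphi|\le\pi/2$, the right side falls from $1$ to $0$ before $z$ reaches $1.71$, while $\mathcal J_1$ rises from $0$ on this interval. A solution with $t>0$ thus exists, and $t$ grows with $|\varphi|$. At $\varphi=0$, $z\simeq0.857$ and $t\simeq0.39J$. Since $\varphi\to\varphi+\pi$ amounts to reversing the sign of the hopping, this range covers every spectrum of Eq.~\eqref{H} up to reflection.

At weak flux, $v_\pm\simeq\pm0.43$, and the drive is a slightly unbalanced standing wave of wavelength close to $2a$. The only relative phase to be stabilized is the one that places its minima on the $B$ sites.

The leading correction to Eq.~\eqref{hop} is $\sum_{m>0}[H_m,H_{-m}]/m\omega$, where $H_m$ are the Fourier components in the rotating frame~\cite{Goldman}. Because $v(-x)=v(x)^*$, inversion about the origin, combined with the sign $(-1)^{n_i}$, is equivalent to $\tau\to\pi/\omega-\tau$. It maps $H_m$ to $(-1)^mH_{-m}$. The correction is thus odd under a symmetry of the averaged Hamiltonian, and leaves the mean energy of each isolated band unchanged at first order. From here on, we study Eq.~\eqref{H} itself.

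\section{A duality between triangles and hexagons}\label{sec:dual}

In this section, the lattice is a torus of $N$ cells, and the hexagon fluxes $\Phi_h-2\varphi$ may vary arbitrarily with the hexagon $h$. We take $0<\varphi<\pi$; negative $\varphi$ follows by time reversal. We write $s=\sin\varphi$, $c=\cos\varphi$, and
\begin{equation}
E_*=2t(1-c),\quad K=\frac{H-E_*}{t},\quad\gamma_h=\Phi_h+4\varphi.
\end{equation}
For periodic fluxes, $E_*$ is the energy at which the Chambers formula of Ref.~\cite{Helffer} loses its momentum dependence. We assume that no $\gamma_h$ is a multiple of $2\pi$, and choose each $\Phi_h$ modulo $2\pi$ so that $0<\gamma_h<2\pi$.

\subsection{The inverse Hamiltonian}

Every site is a corner of two hexagons. On the $6N$-dimensional space of corners, let $\sigma$ exchange the two corners of each site, and let $M$ copy a site amplitude to both corners. Then
\begin{equation}
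M^\dagger M=2,\quad MM^\dagger=1+\sigma,\quad\sigma M=M.
\end{equation}
Let the unitary $R$ move each corner one step clockwise in its hexagon, with the Peierls factor of that bond times $e^{-i\varphi}$. The operator $Y=R\sigma$ changes hexagon before each step, and so circulates counterclockwise around the triangles. Consequently,
\begin{equation}\label{rel}
Y^3=e^{-2i\varphi},\qquad R^6=e^{-i\gamma_h}\ \text{on hexagon }h.
\end{equation}
Each bond belongs to exactly one hexagon, so
\begin{equation}\label{KR}
K=M^\dagger\big(c+e^{i\varphi}R+e^{-i\varphi}R^\dagger\big)M.
\end{equation}
Since $\sigma M=M$, we may replace $R$ by $Y$ here. Equation~\eqref{rel} gives $(1-Y)(c+e^{i\varphi}Y+e^{-i\varphi}Y^\dagger)=is(1+Y)$. Thus $K$ is a Cayley transform on the triangles, and we define $G$ as its counterpart on the hexagons:
\begin{equation}\label{KG}
K=is\,M^\dagger\frac{1+Y}{1-Y}M,\qquad G=i\,M^\dagger\frac{1-R}{1+R}M.
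\end{equation}

For any state $\psi$, put $u=(1-Y)^{-1}M\psi$ and $w=\sigma u$, so that $M\psi=u-Rw$. Then $K\psi=2is(M^\dagger u-\psi)$, and applying $M$ gives
\begin{equation}\label{key}
MK\psi=2is\,(1+R)w.
\end{equation}
It follows that $GK\psi=-2sM^\dagger(w-Rw)$. As $M^\dagger w=M^\dagger u$, this equals $-2sM^\dagger M\psi$, which proves the duality
\begin{equation}\label{dual}
GK=-4\sin\varphi.
\end{equation}
The inverse of $H-E_*$ therefore connects only sites on a common hexagon. Each eigenvalue $g$ of $G$ corresponds to a kagome level at $E_*-4ts/g$.

\subsection{Gap and number of anomalous levels}

On hexagon $h$, the eigenvalues of $-R$ are $e^{-i(\gamma_h+2\pi m)/6}$, and those of $i(1-R)/(1+R)$ are
\begin{equation}\label{cot}
\cot\frac{\gamma_h+2\pi m}{12},\qquad m=0,\dots,5.
\end{equation}
Since $M^\dagger M=2$, the spectrum of $G$ lies between twice the smallest and twice the largest of these numbers. By Eq.~\eqref{dual}, $H$ has no level in the window
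\begin{equation}\label{gap}
-\tan\frac{\gamma_{\min}}{12}<\frac{E-E_*}{2t\sin\varphi}<\tan\frac{2\pi-\gamma_{\max}}{12}.
\end{equation}
This gap defines the ALLs at any flux strength as the levels below $E_*$.

We count them by following eigenphases, as is customary for quantum graphs~\cite{Kottos}. Write $Y=e^{-i\Theta}$, where $\Theta$ has the eigenvalues $(2\varphi+2\pi m)/3\in(0,2\pi)$, $m=0,1,2$, each $2N$ times. For $0<r\le1$, let
\begin{equation}
K_r=sM^\dagger\cot(r\Theta/2)M,\qquad R_r=e^{-ir\Theta}\sigma,
\end{equation}
so that $K_1=K$. The matrix $K_r$ is positive for small $r$, and its derivative is negative definite. The number of ALLs is therefore $\sum_r\dim\ker K_r$.

Equation~\eqref{key} holds at each $r$, so $\psi\mapsto w$ maps $\ker K_r$ injectively into $\ker(1+R_r)$. It is onto, since any $w$ with $R_rw=-w$ arises from $\psi=M^\dagger w$. We must thus count how often the eigenvalues $e^{-i\theta}$ of $-R_r$ pass through $1$.

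Each $\theta$ increases with $r$, at the rate $\langle\Theta\rangle>0$. At $r=0$, $3N$ of them equal $0$ and $3N$ equal $\pi$. At $r=1$, their sum has become $3\pi N+{\rm Tr}\,\Theta=(7\pi+4\varphi)N$, whereas the same phases reduced to $(0,2\pi)$ sum to $\sum_h(\gamma_h+5\pi)$. The difference is $2\pi$ per passage, and hence
\begin{equation}\label{count}
N_{\rm ALL}=N-\frac1{2\pi}\sum_h\Phi_h.
\end{equation}
Each flux quantum removes one state from the tower, however the flux is distributed within the stated range. By the St\v{r}eda formula~\cite{Streda}, the filled tower has the Hall conductance of one ordinary Landau level with the sign reversed.

For uniform $\Phi=2\pi p/q$, the gap is open at every Bloch momentum, and each momentum has $q-p$ ALLs. This proves the count reported in Refs.~\cite{DR,DSR} for $\xi>0$ and $0<\alpha<\Phi_0/(8+4\xi)$. Just beyond this range, $\gamma_h$ has passed $2\pi$ and the count is $2q-p$.

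\section{Anomalous Landau levels beyond the continuum limit}\label{sec:tower}

We now take uniform $\Phi=2\pi p/q>0$, with $\gamma=\Phi+4\varphi$, and fix the Bloch momentum. The hexagon centers form a triangular lattice. Let $L$ be its magnetic Laplacian with flux $\Phi/2$ per triangle [Eq.~\eqref{L} below], with eigenvalues $\ell_1\le\dots\le\ell_q$. These do not depend on $\xi$. Define
\begin{equation}\label{kb}
\kappa=4\sin\varphi\sin\frac\gamma2,\qquad b=12\varphi^2+\frac83\varphi\Phi-\frac{\Phi^2}{12}.
\end{equation}

\noindent
{\bf Level formula.} For $\nu=1,\dots,q-p$, let $\bar\delta_\nu$ be the unique negative root of
\begin{equation}\label{cubic}
\delta^3-6c\,\delta^2+(\ell_{\nu+p}-b)\,\delta+\kappa=0.
\end{equation}
For every $\xi_0>0$, there are constants $C$ and $\Phi_c>0$ such that, whenever $0<\xi\le\xi_0$ and $\Phi<\Phi_c$, the $\nu$th lowest level of $H$ satisfies
\begin{equation}\label{main}
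\big|E_\nu-E_*-t\bar\delta_\nu\big|\le C\,\Phi^2\,t|\bar\delta_\nu|.
\end{equation}
The constants depend only on $\xi_0$, and not on $\nu$, $p$, $q$, or the momentum.

The rest of this section proves Eq.~\eqref{main}. The only input taken from the literature is the ordinary Landau quantization of $L$~\cite{Rammal,Bellissard}: for fixed $n\ge0$, the $p$ eigenvalues $\ell_{np+1},\dots,\ell_{(n+1)p}$ equal
\begin{equation}\label{LL}
\sqrt3\,(2n+1)\Phi-\frac{(2n+1)^2+1}{8}\,\Phi^2+\mathcal O(\Phi^3),
\end{equation}
uniformly in the momentum. The proof uses only the first term, for $n=0,1$. In particular, $L\ge\Phi$ at small $\Phi$.

\subsection{Reduction to the triangular lattice}

Label the corners of each hexagon counterclockwise by $j$ modulo $6$. A corner state is then a set of six functions $u_j$ on the triangular lattice. The operator $S=-e^{i\gamma/6}R$ obeys $S^6=1$, so we can choose the phases of the corners such that
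\begin{equation}
(Su)_j=u_{j+1},\qquad(\sigma u)_j=-T_ju_{j+3}.
\end{equation}
The second equation defines the unitary hops $T_j$ between adjacent hexagons, and $\sigma^2=1$ gives $T_{j+3}=T_j^\dagger$. Now $(Yu)_j=e^{-i\gamma/6}T_{j+1}u_{j+4}$, so $Y^3=e^{-2i\varphi}$ and its adjoint read
\begin{equation}\label{TT}
T_{j\pm1}T_{j\mp1}=\rho^{\pm1}T_j,\qquad\rho=e^{i\Phi/2}.
\end{equation}
These are the relations for uniform flux $\Phi/2$ per triangle. With $\nabla_j=1-T_j$, we set
\begin{equation}\label{L}
L=6-\sum_{j=0}^5T_j=\sum_{j=0}^2\nabla_j^\dagger\nabla_j.
\end{equation}
When $\xi$ is varied below, the $T_j$ are held fixed.

For a function $\chi$ on the triangular lattice, let $d\chi=M^\dagger(\chi,\dots,\chi)$. At zero flux, this is a superposition of the usual compact hexagon states~\cite{Bergman}. At any flux,
\begin{equation}
(Md\chi)_j=\nabla_j\chi,\qquad d^\dagger d=L.
\end{equation}
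Separating the term $m=0$ in Eq.~\eqref{cot}, we obtain
\begin{equation}\label{split}
G=\frac16\cot\frac{\gamma}{12}\;dd^\dagger+G',\quad\|G'\|\le2\cot\frac{2\pi-\gamma}{12}.
\end{equation}
Write $E_\nu=E_*+t\delta_\nu$. The numbers $g_\nu=4s/|\delta_\nu|$ are the $q-p$ largest eigenvalues of $G$, in ascending order. Weyl's inequality then gives
\begin{equation}\label{weyl}
\Big|g_\nu-\frac{\ell_{\nu+p}}6\cot\frac\gamma{12}\Big|\le2\cot\frac{2\pi-\gamma}{12},
\end{equation}
without a weak-field expansion. This already explains the $-1/n$ law: the reciprocals of the ALLs follow the ordinary levels of $L$, with the lowest one omitted. The right side is $2\sqrt3+\mathcal O(\Phi)$, however, so Eq.~\eqref{main} requires us to account for $G'$.

\subsection{An intertwining identity}

Equation~\eqref{cubic} can be written as $f(\delta)+b=\ell_{\nu+p}$, where
\begin{equation}
f(\delta)=-\kappa/\delta+6c\,\delta-\delta^2
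\end{equation}
increases from $-\infty$ to $+\infty$ on $\delta<0$. The duality makes $f(K)$ a short-range operator. We show that $f(K)+b$ acts on the states $d\chi$ almost as $L$ acts on $\chi$.

We have $-\kappa K^{-1}=\sin(\gamma/2)G$ and $(1+R)^{-1}=\sum_{m=0}^5(-R)^m/(1-e^{-i\gamma})$. Therefore,
\begin{align}
-\kappa K^{-1}=M^\dagger\big\{&\cos(\gamma/2)+S^3\nonumber\\
&+[e^{i\gamma/2}(R^2-R)+{\rm h.c.}]\big\}M.
\end{align}
Squaring Eq.~\eqref{KR}, with $MM^\dagger=1+\sigma$ and $R\sigma R=e^{-2i\varphi}\sigma R^\dagger\sigma$ from Eq.~\eqref{rel}, gives
\begin{align}
6cK-K^2=M^\dagger\big\{&2\cos2\varphi-S\sigma S^\dagger-S^\dagger\sigma S\nonumber\\
&-[e^{2i\varphi}(R^2-R)+{\rm h.c.}]\big\}M.
\end{align}
With $Z=S^3-S\sigma S^\dagger-S^\dagger\sigma S$, the sum is
\begin{align}
f(K)={}&M^\dagger\big\{\cos(\gamma/2)+2\cos2\varphi+Z\nonumber\\
&+[(1-\rho^*)(e^{i\gamma/3}S+e^{i\gamma/6}S^2)+{\rm h.c.}]\big\}M.\label{fK}
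\end{align}

The operator $Z$ acts as $(Zu)_j=(1+T_{j+1}+T_{j-1})u_{j+3}$. For $u=Md\chi$, Eq.~\eqref{TT} yields
\begin{align}
(Zu)_j={}&(1+T_{j+1}+T_{j-1})\chi\nonumber\\
&-(T_{j+3}+\rho^*T_{j+2}+\rho T_{j-2})\chi.
\end{align}
Since $M^\dagger=M^\dagger\sigma$, we may replace the first line by its image under $\sigma$, which is $-(T_j+\rho T_{j-1}+\rho^*T_{j+1})\chi$. Substituting $T_i\chi=\chi-u_i$, we find
\begin{align}
M^\dagger ZMd={}&d\,[L-2-4\cos(\Phi/2)]\nonumber\\
&-M^\dagger[(1-\rho^*)(S+S^2)+{\rm h.c.}]Md.
\end{align}
The last term cancels the second line of Eq.~\eqref{fK} to first order in the flux. What remains is the exact identity
\begin{equation}\label{inter}
f(K)\,d=d\,(L-b_0)+M^\dagger XMd,
\end{equation}
where
\begin{align}
b_0&=2+4\cos(\Phi/2)-2\cos(\gamma/2)-4\cos2\varphi,\\
X&=(1-\rho^*)\big[(e^{i\gamma/3}-1)S+(e^{i\gamma/6}-1)S^2\big]+{\rm h.c.}\nonumber
\end{align}

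At weak flux, up to an operator of norm $\mathcal O(\Phi^3)$,
\begin{equation}\label{X}
X=-\frac{\Phi\gamma}{12}\Big[(S+S^\dagger)+\sum_{m=0}^5S^m-(1+S^3)\Big].
\end{equation}
We evaluate the three terms in turn. The corner state $(T_{j+1}+\rho T_{j-1})\chi$ is odd under $\sigma$ and is annihilated by $M^\dagger$. Hence $M^\dagger(S+\rho S^\dagger)Md=(1+\rho)d$, and the first term gives $[2+\mathcal O(\Phi)]d$. It shifts $b_0$ to $b_0+\Phi\gamma/6=b+\mathcal O(\Phi^4)$, which is the origin of Eq.~\eqref{kb}. The second term gives $dd^\dagger d=dL$. For the third,
\begin{equation}\label{third}
\big[MM^\dagger(1+S^3)Md\chi\big]_j=\nabla_j\nabla_j^\dagger\nabla_j\chi.
\end{equation}

To bound Eq.~\eqref{third}, note that $\nabla_j$ is normal and $\|\nabla_j\chi\|\le\|L^{1/2}\chi\|$. By Eq.~\eqref{TT},
\begin{align}
[L,\nabla_j]=T_j\big[&(\rho^2-1)(T_{j+1}+T_{j+2})\nonumber\\
&+(\rho^{-2}-1)(T_{j-1}+T_{j-2})\big].
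\end{align}
Inserting $T_i=1-\nabla_i$ in the bracket, and using $L\ge\Phi$ and $\Phi\le1$, we get
\[
\|[L,\nabla_j]\chi\|\le4\Phi\|L^{1/2}\chi\|+2\Phi^2\|\chi\|\le6\Phi\|L^{1/2}\chi\|.
\]
It follows that $\|L\nabla_j\chi\|\le7\|L^{3/2}\chi\|$, and that
\[
\|\nabla_j^2\chi\|^2\le\langle\nabla_j\chi|L\nabla_j\chi\rangle\le\|\nabla_j^2\chi\|\|L\chi\|+6\|L\chi\|^2.
\]
The latter implies $\|\nabla_j^2\chi\|\le3\|L\chi\|$, and so $\|\nabla_j^3\chi\|\le21\|L^{3/2}\chi\|$.

We also have $\|dL\chi\|=\|L^{3/2}\chi\|$ and $\Phi\|d\chi\|\le\|L^{3/2}\chi\|$. Collecting the terms of Eq.~\eqref{inter}, we arrive at
\begin{equation}\label{resid}
\big\|[f(K)+b]\,d\chi-dL\chi\big\|\le C_1\Phi^2\|L^{3/2}\chi\|
\end{equation}
for all $\chi$, with $C_1$ depending only on $\xi_0$.

\subsection{Matching the levels}

Equation~\eqref{resid} does not yet say which eigenvalue of $L$ belongs to which ALL. Let the columns of $V$ be the $q-p$ orthonormal ALL states, and let $\Lambda$ be the diagonal matrix of the ascending numbers $\lambda_\nu=f(\delta_\nu)+b$. Define the isometry $\hat d=dL^{-1/2}$ and the $q\times(q-p)$ overlap matrix $W=\hat d^\dagger V$. The adjoint of Eq.~\eqref{resid} gives
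\begin{equation}\label{syl}
W\Lambda-LW=LF,\qquad\|F\|\le C_1\Phi^2.
\end{equation}

We use this equation as in the perturbation theory of invariant subspaces~\cite{Davis,Li}, working in the eigenbasis of $L$. Let $0<x_1<x_2$. Consider a block $W'$ whose rows have $\ell\le x_1$ and whose columns have $\lambda\ge x_2$, or one whose rows have $\ell\ge x_2$ and whose columns have $0<\lambda\le x_1$. We write the corresponding block of Eq.~\eqref{syl} as $W'=L'(W'+F')\Lambda'^{-1}$ in the first case, and as $W'=L'^{-1}W'\Lambda'-F'$ in the second. Taking norms gives, in both cases,
\begin{equation}\label{block}
(1-x_1/x_2)\,\|W'\|\le C_1\Phi^2.
\end{equation}

Parametrize the lowest level by $\zeta=g_1/2\sqrt3$. Then $\lambda_1$ is an increasing function of $\zeta$, and for bounded $\zeta\ge1$ the definition of $f$ gives
\begin{equation}\label{lam1}
\lambda_1=\sqrt3\,\Phi\Big[\zeta+\frac\xi2\Big(\zeta-\frac1\zeta\Big)\Big]+\mathcal O(\Phi^2).
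\end{equation}
Set $\eta=1/[4(1+\xi_0)]$, and suppose for now that
\begin{equation}\label{hyp}
\zeta\ge1+\eta.
\end{equation}
The projector $1-\hat d\hat d^\dagger$ annihilates the first term of Eq.~\eqref{split}. Applying it to $GV=V\,{\rm diag}(g_\nu)$ shows that
\begin{equation}
\|(1-\hat d\hat d^\dagger)V\|\le\frac{\|G'\|}{g_1}\le\frac{1+\mathcal O(\Phi)}{1+\eta}.
\end{equation}
For small $\Phi$, all singular values of $W$ therefore exceed a constant $2w_0>0$ fixed by $\eta$.

By Eqs.~\eqref{LL} and \eqref{lam1}, $\lambda_1/\ell_p\ge1+\eta-\mathcal O(\Phi)$. Equation~\eqref{block} then shows that the first $p$ rows of $W$ have norm $\mathcal O(\Phi^2)$. Deleting them leaves a square matrix of size $q-p$ with all singular values at least $w_0$.

Any block of this square matrix whose numbers of rows and columns add up to $q-p+1$ has norm at least $w_0$. Indeed, the rows outside the block are fewer than its columns, so they annihilate some unit vector supported on those columns. If $\lambda_\nu>\ell_{\nu+p}$, we take the rows $p+1,\dots,p+\nu$ and the columns $\nu,\dots,q-p$. If $\lambda_\nu<\ell_{\nu+p}$, we take the rows $p+\nu,\dots,q$ and the columns $1,\dots,\nu$. Equation~\eqref{block} gives
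\begin{equation}\label{match}
\frac{|\lambda_\nu-\ell_{\nu+p}|}{\max(\lambda_\nu,\ell_{\nu+p})}\le\frac{C_1}{w_0}\,\Phi^2
\end{equation}
for every $\nu$.

We now verify Eq.~\eqref{hyp} by continuity in $\xi$ at fixed small $\Phi$. Whenever it holds, Eqs.~\eqref{LL} and \eqref{match} force $\lambda_1=3\sqrt3\,\Phi+\mathcal O(\Phi^2)$. For $1+\eta\le\zeta\le1+2\eta$, however, the bracket in Eq.~\eqref{lam1} is at most $1+2\eta(1+\xi)\le3/2$. Hence $\zeta$ never lies in this interval. Equation~\eqref{weyl} gives $\zeta\ge3\Phi/\gamma-1-\mathcal O(\Phi)$, which exceeds $3/2>1+2\eta$ as $\xi\to0^+$. Since $\zeta$ is continuous in $\xi$, it stays above the interval for all $0<\xi\le\xi_0$.

Finally, $b=\mathcal O(\Phi^2)$ is small compared with $\ell_{\nu+p}$, so Eq.~\eqref{match} implies $f(\delta_\nu)=f(\bar\delta_\nu)[1+\mathcal O(\Phi^2)]$, with both sides positive. For $\delta<0$, one has $|\delta|f'(\delta)\ge f(\delta)$, so $\ln|\delta|$ varies no faster than $\ln f$. Thus $\delta_\nu=\bar\delta_\nu[1+\mathcal O(\Phi^2)]$, which completes the proof of Eq.~\eqref{main}.

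\section{Structure of the tower and its Bragg lines}\label{sec:bragg}

At the bottom of the tower, we insert Eq.~\eqref{LL} into Eq.~\eqref{cubic} and expand at fixed $n\ge1$. The $p$ levels forming the $n$th ALL lie at
\begin{equation}\label{low}
\frac{E_n}{t}=A_n\Phi+\Big[\frac{\xi^2}{64}+\frac{A_n(B_n-A_n^2)}{\sqrt3\,\Omega_n}\Big]\Phi^2+\mathcal O(\Phi^3),
\end{equation}
where
\begin{align}
\Omega_n&=\sqrt{(2n+1)^2+\xi(2+\xi)},\nonumber\\
A_n&=(2n+1-\Omega_n)/(4\sqrt3),\\
B_n&=[6(2n+1)^2+9\xi^2+16\xi+2]/48.\nonumber
\end{align}
The term $A_n\Phi$ is exactly the continuum formula of Refs.~\cite{Long,DR,DSR}, which provides an independent check. The second term is its lattice correction.

Most of the levels instead have $\nu/q$ of order one, where $\ell_{\nu+p}$ is also of order one. There $\bar\delta_\nu=-(\kappa/\ell_{\nu+p})[1+\mathcal O(\Phi^2)]$, and
\begin{equation}\label{bulk}
\frac{E_\nu}{t}=\frac{\xi\Phi^2}{64}\Big[\xi-\frac{8(2+\xi)}{\ell_{\nu+p}}\Big]+\mathcal O(\xi\Phi^4).
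\end{equation}
The error is smaller than the mean spacing of these Landau levels, $\sim\xi\Phi^3t$, by a factor of order $\Phi$.

As $\Phi\to0$, the $\ell_\nu$ fill the triangular-lattice band $[0,9]$ with its zero-field density of states. This density diverges logarithmically at $\ell=8$, at three-quarter filling. To leading order, the ALLs therefore accumulate at $E_{\rm vH}$ and terminate at $E_{\rm top}$, with
\begin{equation}\label{top}
E_{\rm vH}=-\frac{\xi}{32}\Phi^2t,\qquad E_{\rm top}=-\frac{\xi(16-\xi)}{576}\Phi^2t.
\end{equation}
Continuing the continuum formula to the last level, $n\simeq2\pi/\Phi$, would give $-\xi(2+\xi)\Phi^2t/(32\sqrt3\pi)$. The true energy is this value times
\begin{equation}
\frac{\sqrt3\,\pi}{18}\,\frac{16-\xi}{2+\xi}.
\end{equation}
The factor is $1.51$ at $\xi=1$ and $2.42$ as $\xi\to0$, however weak the field.

Bragg transitions within the tower occur at the differences $E_{\nu'}-E_\nu$, so Eq.~\eqref{main} locates all of them. In the continuum description of Ref.~\cite{DSR}, the series starting from level $\nu$ converges to $|E_\nu|$. On the lattice, its lines accumulate at $E_{\rm vH}-E_\nu$ and end at $E_{\rm top}-E_\nu$. For the parameters $q=17$, $p=1$, and $\xi=1$ used there, Eq.~\eqref{top} estimates the shift of the series limit as $4\times10^{-3}t$. This is comparable to the lowest Bragg frequency quoted there, $4.3\times10^{-3}t$, so the shift matters at the resolution needed to observe the series.

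\section{Conclusion and outlook}\label{sec:concl}

Two running waves suffice to control the triangle and hexagon fluxes of a kagome optical lattice, with equal hoppings of at least $0.39J$ and no bond-resolved optics. For the resulting Hamiltonian, a triangle--hexagon duality gives an explicit gap and the exact number of ALLs without assuming periodicity. At weak uniform cell flux, a single cubic equation converts the triangular-lattice spectrum into the entire tower, with relative error $\mathcal O(\Phi^2)$.

The derivation of Eq.~\eqref{dual} does not use the size of the large plaquettes, so it applies to other planar lattices of corner-sharing triangles. It also recasts ALLs in a random flux as a short-range hopping problem, which may help in studying their localization.

Our spectral results concern noninteracting particles described by Eq.~\eqref{H}. We have not evaluated the constants in Eq.~\eqref{main} or the weights of the Bragg lines. In an experiment, the residual Floquet corrections and the heating rate must be small compared with the level spacings to be resolved, and the temperature requirement estimated in Ref.~\cite{DSR} still applies.

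\end{document}
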